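# Faithful qubit transmission at the loss limit with a laser reference and three local photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reference photon of another frequency protects a polarization qubit against collective noise without any shared optical phase. The success probability is 1/2 without loss and $T^2/2$ at channel transmittance $T$. We replace this photon by a laser pulse and give a linear-optical decoder that uses three unentangled photons at the receiver. The fidelity is exactly 1 at every pulse energy, and the success probability tends to $T$ as the energy grows. We prove that no such decoder exists with fewer than three photons. For $T\le1/2$, no one-way protocol can exceed $T$.

## I. Introduction

An optical fiber changes the polarization of a photon in an unknown way and often absorbs it. The change is slow, so pulses sent close together suffer the same one. Error-rejection schemes use this collective character of the noise to deliver an unknown qubit either intact or not at all.

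One family of schemes moves the information to a quieter degree of freedom, such as time bins [1,2] or frequency [3]. Their success probability is 100% apart from loss. However, the relative phase of the bins must be locked between the sender Alice and the receiver Bob.

A second family needs no such lock. In 2005, Yamamoto *et al.* proposed sending a reference photon along with the signal [4], and they later noted that fast switches and feed-forward would raise the success probability to 1/2 [5]. In 2009, Li *et al.* reached 1/2 by marking the two photons with different frequencies [6]. We refer to this as the OC09 protocol. Both photons must arrive, so these schemes succeed with probability at most $T^2/2$ over lossy channels.

Ikuta *et al.* obtained an entanglement distribution rate proportional to $T$ by sending a weak laser pulse backward, from Bob to Alice [7]. The method was extended to general collective noise [8] and demonstrated in that setting [9]. If $\bar n$ reference photons arrive on average, its rate is of order $\bar nT$ and its error is of order $\bar n$, so the rate vanishes as the fidelity tends to 1. Kumagai *et al.* also showed that a forward laser pulse with the usual parity-check decoder gives only $O(T^2)$ at high fidelity, because laser photons take the place of a lost signal [8]. A bright pulse can instead be measured to drive a compensator [10], but its shot noise always leaves a residual error.

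In this paper we show that a forward laser pulse gives unit fidelity together with a success probability arbitrarily close to $T$. Bob first compensates the noise approximately. A three-photon interferometer then cancels the remaining error exactly, and it rarely fails because that error is small. We also show that three photons are necessary. As in Refs. [1–4,6], local sources, optics and detectors are taken to be ideal.

## II. Faithful qubit transmission with a laser reference

### A. Channel and transmitter

Alice holds a photon of frequency $\omega_s$ in the unknown state

$$|\psi\rangle=\alpha|H\rangle+\beta|V\rangle. \tag{1}$$

She adds a coherent pulse of frequency $\omega_r$, polarization $(|H\rangle+|V\rangle)/\sqrt2$ and mean photon number $4\mu$. As in the OC09 protocol, a polarizing beam splitter (PBS) sends $H$ into channel 1 and $V$ into channel 2.

At frequency $\omega_k$, channel $c$ has the Jones matrix

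$$e^{i\theta_k}M_c,\qquad M_c^\dagger M_c\le 1. \tag{2}$$

The matrices $M_c$ and the phases $\theta_k$ are arbitrary and unknown. The phases describe, for example, a drift of the common propagation delay. We write

$$u_1=M_1|H\rangle,\quad u_2=M_2|V\rangle,\quad T_c=\|u_c\|^2,\quad T=\min(T_1,T_2).$$

We call a scheme *faithful* if, for every value of the noise, it implements

$$\rho\ \longrightarrow\ p\,\rho+(1-p)\,|\mathrm{vac}\rangle\langle\mathrm{vac}|. \tag{3}$$

The success probability $p$ may depend on the noise. Equation (3) also covers mixed inputs and inputs entangled with other systems.

The OC09 protocol tolerates the noise (2), with $p=T_1T_2/2$ at best. A lone photon cannot, however it is spread over frequencies, channels and polarizations. Indeed, averaging over the $\theta_k$ and over independent unitary noise in each channel turns the link into a measurement of frequency and channel, which forces $p=0$.

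### B. Approximate compensation

In each channel, Bob separates the reference from the signal with a frequency beam splitter and delays the signal. He divides the reference into two halves. Each is a coherent state with Jones vector $v_c=\sqrt\mu\,e^{i\theta_r}u_c$.

He measures one half by heterodyne detection, using one local laser whose phase we absorb into $\theta_r$. The result is

$$w_c=v_c+\xi_c, \tag{4}$$

where $\xi_c\in\mathbb C^2$ has the density $\pi^{-2}e^{-\|\xi_c\|^2}$.

Let $\kappa=\min_c\|w_c\|$. Bob applies the filter $F_c=\kappa\,w_c^\dagger/\|w_c\|^2$, a polarizer followed by an attenuator and a phase shifter, to the signal and to the other half of the reference. Each channel now supplies a single signal mode, which we call a rail. Define

$$z_c=\frac{w_c^\dagger v_c}{\|w_c\|^2},\qquad \gamma=\frac{\kappa}{\sqrt\mu}\,e^{i(\theta_s-\theta_r)}.$$

The signal has either been lost or is in the unnormalized state

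$$\gamma\,\big(\alpha z_1|1,0\rangle+\beta z_2|0,1\rangle\big). \tag{5}$$

A frequency shifter (FS) of efficiency $\eta$ converts the reference to $\omega_s$, which leaves the coherent states

$$|\sqrt\eta\,\kappa z_1\rangle\,|\sqrt\eta\,\kappa z_2\rangle. \tag{6}$$

A common phase added by the FS will only give a global phase.

For a bright pulse, $z_1$ and $z_2$ are close to 1. Bob does not know them, but exactly the same numbers appear in Eqs. (5) and (6). The decoder uses Eq. (6) to multiply rail 1 by $z_2$ and rail 2 by $z_1$.

### C. The decoder

The decoder is shown in Fig. 1. Its parameters are a reflectivity $0<x\le1/4$, an integer $L\ge1$ and an amplitude $\lambda>0$. We put $y=2x$ and $\nu=L\lambda^2$. From the light (6), Bob prepares $L$ coherent pulses of amplitude $\ell$ and one of amplitude $\delta$. These amplitudes are chosen in Eq. (13) below.

```
rail 1 ------------- attenuator -------------+
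                                            PBS --> output
rail 2 ---------------\   /------------------+
                       BS1
|1> --\      /- arm A -/ \----------------\      /-- counter
       50:50                               50:50
|1> --/      \- arm B -- BS2 ---- BS3 ----/      \-- counter
                          |        |
                      L tests   scissors
                    (pulses ℓ)  (|1>, pulse δ)
```

*Fig. 1. Bob's decoder. The beam splitter BS1 has reflectivity $x$, and BS2 and BS3 have reflectivity $y$. No laser light reaches the output.*

To *test* a mode with a pulse of amplitude $\zeta$, Bob mixes the two on a balanced beam splitter and counts both outputs. Zero counts apply $e^{-|\zeta|^2/2}\langle0|$ to the mode. A single count in output $\sigma=\pm1$ applies

$$\tfrac1{\sqrt2}\,e^{-|\zeta|^2/2}\big(\zeta\langle0|+\sigma\langle1|\big). \tag{7}$$

**Step 1.** Two single photons meet on a balanced beam splitter. By Hong–Ou–Mandel interference [11], they enter arms A and B in the state $(|2,0\rangle-|0,2\rangle)/\sqrt2$.

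**Step 2.** Arm A meets rail 2 at BS1. Their creation operators transform as
$\hat a^\dagger\to\sqrt{1-x}\,\hat a^\dagger-\sqrt x\,\hat s^\dagger$ and
$\hat s^\dagger\to\sqrt{1-x}\,\hat s^\dagger+\sqrt x\,\hat a^\dagger$.
Suppose rail 2 holds $n\in\{0,1\}$ photons. The amplitudes for arm A to stay empty and to keep two photons are, respectively,

$$(1-x)^{n/2}\qquad\text{and}\qquad(1-x)^{n/2}\,[1-(2n+1)x]. \tag{8}$$

**Step 3.** BS2 taps arm B, and the tapped light is divided evenly among $L$ ports. Bob tests these ports one after another with the pulses $\ell$ and stops at the first test that gives a count. He counts the remaining ports without pulses. He accepts only if there is exactly one count in total and it occurs in a test, say in output $\sigma$ of test $j$.

Let $\hat b$ be the annihilation operator of arm B and $\hat n=\hat b^\dagger\hat b$. Finding all ports empty applies $(1-y)^{\hat n/2}$ to the arm. Finding one photon in port $j$ and none elsewhere applies $\sqrt{y/L}\,(1-y)^{\hat n/2}\hat b$. By Eq. (7), this step therefore applies

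$$\tfrac1{\sqrt2}\,e^{-j|\ell|^2/2}\,(1-y)^{\hat n/2}\big(\ell+\sigma\sqrt{y/L}\;\hat b\big). \tag{9}$$

**Step 4.** The third photon operates a pair of quantum scissors [12]. It is split between a kept mode and a second mode, with amplitudes $\sqrt y$ and $\sqrt{1-y}$. Bob tests the second mode with the pulse $\delta$ and accepts a single count, in output $\sigma'$. If $\sigma'\ne\sigma$, he shifts the phase of the kept mode by $\pi$. Up to a sign, its state is then

$$\tfrac1{\sqrt2}\,e^{-|\delta|^2/2}\big(\sqrt{1-y}\,|0\rangle+\sigma\sqrt y\,\delta\,|1\rangle\big).$$

He couples this mode into arm B at BS3 and requires the other output of BS3 to be empty. This applies

$$\tfrac1{\sqrt2}\,e^{-|\delta|^2/2}\big(\sqrt{1-y}+\sigma y\,\delta\,\hat b^\dagger\big)(1-y)^{\hat n/2}. \tag{10}$$

Let $\hat V$ be the operator (9) followed by the operator (10). It changes the photon number by at most one, so $\langle2|\hat V|0\rangle=\langle0|\hat V|2\rangle=0$. The diagonal elements we need are

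$$\langle0|\hat V|0\rangle=C_j\,\ell,\qquad \langle2|\hat V|2\rangle=C_j\big[(1-y)^2\ell+g\,\delta\big], \tag{11}$$

where

$$C_j=\tfrac12\sqrt{1-y}\;e^{-(j|\ell|^2+|\delta|^2)/2},\qquad g=2\sqrt{y^3(1-y)/L}.$$

**Step 5.** Bob recombines the arms on a balanced beam splitter and requires one photon at each output. This projects the arms back onto the state of Step 1. He blocks the output if any requirement in Steps 3–5 is not met.

Since $\hat V$ does not connect $|0\rangle$ and $|2\rangle$, each arm keeps its photon number in an accepted event, and so does rail 2. In particular, a lost signal is never replaced by another photon. By Eqs. (8) and (11), a state with $n$ photons in rail 2 is multiplied by

$$K_n=\tfrac12C_j(1-x)^{n/2}\,(a_n\ell+g\delta),\qquad a_n=1-(2n+1)x+(1-y)^2. \tag{12}$$

Explicitly, $a_0=2-5x+4x^2$ and $a_1=2-7x+4x^2$, so $a_0-a_1=2x$.

We now choose

$$\ell=\lambda\,\frac{a_0z_2-a_1z_1}{2x},\qquad \delta=G\,(z_1-z_2),\qquad G=\frac{\lambda a_0a_1}{2xg}. \tag{13}$$

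These are linear combinations of the amplitudes in Eq. (6) with known coefficients. A passive network produces them whenever the coefficient matrix is a contraction. Bounding its norm by the sum of its squared entries gives the sufficient condition

$$\frac{\nu\,(a_0^2+a_1^2)}{4x^2}+2G^2\le\eta\kappa^2. \tag{14}$$

Bob blocks the output if this condition fails. Substitution of Eq. (13) gives

$$a_0\ell+g\delta=\lambda a_0z_2,\qquad a_1\ell+g\delta=\lambda a_1z_1. \tag{15}$$

Finally, Bob attenuates the amplitude of rail 1 by the fixed factor $\sqrt{1-x}\,a_1/a_0<1$ and combines the rails as $H$ and $V$. The state (5) becomes

$$\tfrac12\,C_j\sqrt{1-x}\;a_1\lambda\,\gamma\,z_1z_2\,\big(\alpha|H\rangle+\beta|V\rangle\big). \tag{16}$$

The channel noise and the estimation error appear only in the prefactor. In every other event the output is the vacuum. No approximation has been made, so the scheme is faithful.

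### D. Success probability

We sum the squared norm of Eq. (16) over $j$, $\sigma$ and $\sigma'$. For a heterodyne result satisfying Eq. (14), the success probability is

$$\frac{\kappa^2|z_1z_2|^2}{\mu}\,(1-x)(1-2x)\,\frac{a_1^2}{4}\;e^{-|\delta|^2}\,\lambda^2\sum_{j=1}^Le^{-j|\ell|^2}. \tag{17}$$

It remains to average over the heterodyne result. Put $N=\mu T$, choose $0<R<\sqrt N/2$, and let $\varepsilon=R/(\sqrt N-R)$. Each $\|\xi_c\|$ exceeds $R$ with probability $(1+R^2)e^{-R^2}$. If neither does, then $\|w_c\|\ge\sqrt N-R$, and hence

$$\kappa^2\ge N(1-\varepsilon)^2,\qquad |z_c-1|\le\|\xi_c\|/\|w_c\|\le\varepsilon .$$

Since $\ell/\lambda=z_2+a_1(z_2-z_1)/2x$, we also have

$$|\delta|\le2G\varepsilon,\qquad |\ell|^2\le m\lambda^2,\qquad m=(1+\varepsilon+a_1\varepsilon/x)^2 .$$

The inequality $t/(e^t-1)\ge1-t/2$ for $t>0$ gives

$$\lambda^2\sum_{j=1}^Le^{-jm\lambda^2}=\frac{\lambda^2(1-e^{-m\nu})}{e^{m\lambda^2}-1}\ge(1-e^{-\nu})\Big(\frac1m-\frac{\lambda^2}2\Big).$$

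Provided Eq. (14) holds with $\kappa^2$ replaced by $N(1-\varepsilon)^2$, we obtain

$$\begin{aligned}\frac pT\ \ge\ &\big[1-2(1+R^2)e^{-R^2}\big]\times(1-\varepsilon)^6\times(1-x)(1-2x)\frac{a_1^2}4\\ &\times e^{-4G^2\varepsilon^2}\times(1-e^{-\nu})\Big(\frac1m-\frac{\lambda^2}2\Big).\end{aligned} \tag{18}$$

Now take $x\le1/20$, $\nu=\ln(1/x)$, $L=\lceil\nu/x\rceil$ and $R^2=2\nu$. Suppose that $N\ge3\nu^2/x^6$ and $\eta\ge x$. Then

$$\lambda^2\le x,\qquad \varepsilon\le x^3/\sqrt\nu,\qquad m\le(1+x^3+2x^2)^2\le1+x/4 .$$

Because $a_0\le2$ and $a_1^2\le4(1-2x)$,

$$G^2=\frac{\nu\,a_0^2a_1^2}{128\,x^5(1-2x)}\le\frac{\nu}{8x^5}.$$

The left side of Eq. (14) is thus at most $\nu/x^5$, while $\eta N(1-\varepsilon)^2\ge2\nu^2/x^5$. So Eq. (18) applies.

We have $x(1+2\nu)\le0.35$ in this range of $x$. The five factors in Eq. (18) are therefore at least

$$1-0.7x,\qquad 1-0.02x,\qquad 1-10x,\qquad 1-0.5x,\qquad 1-1.75x,$$

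and their product exceeds $1-13x$. This proves the main result.

**Theorem 1.** *The scheme is faithful for every $\mu>0$ and every noise of the form (2). Let $0<x\le1/20$, with $\nu$ and $L$ chosen as above. If $\eta\ge x$ and $\mu T\ge3x^{-6}\ln^2(1/x)$, then*

$$p\ \ge\ (1-13x)\,T. \tag{19}$$

With $x$ matched to the pulse energy, $1-p/T=O\big((\ln^2N/N)^{1/6}\big)$. The number of local photons remains three for all $T$ and $x$.

## III. Limits on the photon number and the success probability

### A. Two local photons are not enough

We keep Alice's transmitter and allow Bob any *linear-optical decoder*. By this we mean a finite arrangement of passive linear optics, frequency shifters, coherent pulses, photon counting, heterodyne detection and feed-forward, supplied with independent single photons. Bob may block the output after any measurement record.

Suppose such a decoder is faithful and uses at most two single photons. We may assume it uses exactly two, since a spare photon can be sent directly to a counter. Fix unit vectors $e_c$ and numbers $0<T_c<1$. Let $u_c=t_ce_c$, where $t=(t_1,t_2)$ ranges over the torus $|t_c|^2=T_c$.

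We regard all discarded modes as counted. By Eq. (3), the output lies in the span of $|\mathrm{vac}\rangle$ and $|\psi\rangle$, so the same holds for each record. For heterodyne records it holds almost surely on a countable dense set of $t$ and $\psi$, and then for all of them by continuity. Fix such a record for which the output is not blocked. The decoder is then one fixed linear network.

We treat creation operators as commuting variables, with $o=(o_1,o_2)$ for the output and $d_j$ for the counted modes. A heterodyne result replaces a variable by a number. A count $n_j$ applies $\partial_j^{n_j}$ at $d_j=0$, up to normalization.

The two signal modes become affine functions $\phi_1,\phi_2$ of $(o,d)$, and the two local photons become affine functions $f,h$. None of these depends on $t$. All the laser light becomes a nonzero multiple of $\exp(r\cdot o+\sum_j\ell_jd_j)$, where $r$ and $\ell_j$ are affine in $t$. Define

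$$E[P]=\prod_j(\ell_j+\partial_j)^{n_j}P\,\Big|_{d=0}.$$

Up to normalization, the output is $e^{r\cdot o}E[fh]$ if the signal is lost, and $t_ce^{r\cdot o}E[\phi_cfh]$ if it arrives through channel $c$.

Loss occurs for both inputs $H$ and $V$, so the first expression must be independent of $o$. The second must be a constant plus $\chi(t)\,o_c$, with the same $\chi$ for both $c$.

Assume that $\chi\ne0$ at some $t$, and hence on an open part of the torus. A nonzero polynomial times $e^{r\cdot o}$ is a polynomial only if $r=0$. A polynomial in $t$ that vanishes on an open part of the torus vanishes identically. Thus $r\equiv0$, and the following hold identically in $t$:

- (a) $E[fh]$ is independent of $o$.
- (b) $E[\phi_cfh]$ has degree at most one in $o$.
- (c) The coefficients $S_c$ of $o_c$ in $E[\phi_cfh]$ satisfy $t_1S_1=t_2S_2\not\equiv0$.

By (c), $S_1$ and $S_2$ cannot both be constant multiples of a single function of $t$.

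Call a counter *dark* if $\ell_j\equiv0$, and let $D$ be the total count in dark counters. We divide $E$ by $\prod\ell_j^{n_j}$ over the other counters, which preserves (a)–(c). Then $E$ consists of $D$ derivatives followed by $E_0=\prod(1+\partial_j/\ell_j)^{n_j}|_{d=0}$. This product and the sum below run over counters that are not dark.

For affine $f$, write $E_0[f]=f_o+\bar f$. Here $f_o$ is the part of $f$ linear in $o$, and $\bar f$ is independent of $o$. Put $Q(f,h)=\sum_jn_j(\partial_jf)(\partial_jh)/\ell_j^2$. Expansion of $E_0$ gives

$$\begin{aligned}E_0[fh]&=E_0[f]E_0[h]-Q(f,h),\\ E_0[\phi fh]&=E_0[\phi]E_0[fh]-Q(\phi,f)E_0[h]-Q(\phi,h)E_0[f]+\cdots,\end{aligned} \tag{20}$$

where the omitted term is independent of $o$.

*Case $D\ge2$.* The derivatives reduce $\phi_cfh$ to an affine function independent of $t$. Both $S_c$ are constants, which contradicts (c).

*Case $D=1$.* Let a prime denote the dark derivative, and put $q=(fh)'=f'h+h'f$. By (a), $q_o=0$. Also $(\phi_cfh)'=\phi_c'fh+\phi_cq$.

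If $\phi_1'=\phi_2'=0$ or $f_o=h_o=0$, the part of $E[\phi_cfh]$ linear in $o$ is $\bar q\,(\phi_c)_o$. Otherwise (b) gives $f_oh_o=0$, say $h_o=0\ne f_o$. Then $q_o=0$ forces $h'=0$, and the linear part is $\bar h\,[\phi_c'f_o+f'(\phi_c)_o]$. The $S_c$ are thus constant multiples of $\bar q$ or of $\bar h$, which contradicts (c).

*Case $D=0$.* By (a), $f_oh_o=0$, say $h_o=0$, and then $\bar hf_o=0$. By Eq. (20), the linear part of $E[\phi_cfh]$ is

$$E_0[fh]\,(\phi_c)_o-Q(\phi_c,h)\,f_o .$$

If $f_o=0$, this contradicts (c) as before. Otherwise $\bar h=0$, so $E_0[fh]=-Q(f,h)$. Hence $S_c=\sum_jk_{cj}/\ell_j^2$ with constants $k_{cj}$. After merging proportional $\ell_j$, condition (c) reads

$$\sum_j\frac{k_{1j}t_1-k_{2j}t_2}{\ell_j^2}=0 .$$

Each numerator has degree at most one. A nonzero term with nonconstant $\ell_j$ would therefore have a pole on the line $\ell_j=0$, which no other term can cancel. All such terms vanish. At most one term remains, so it vanishes too. Thus $S_1=S_2=0$, again contradicting (c).

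It follows that $\chi\equiv0$ for almost every record, and we have the following result.

**Theorem 2.** *With the transmitter of Sec. II A, a faithful linear-optical decoder with at most two single photons has $p=0$ whenever $0<T_1,T_2<1$, however bright the reference is.*

The third photon therefore raises the supremum of $p$ from $0$ to $T$.

### B. The loss limit

For our transmitter, $p\le T$, since the signal must survive whichever channel it takes. When $T_1=T_2=T\le1/2$, the same bound holds for every encoding and decoding, even with nonlinear gates and a forward classical message. Only backward communication and previously shared entanglement are excluded.

This follows from the recent monogamy bounds of Ahmed and Smith [13] and of Alhejji *et al.* [14]. We include the short argument for completeness.

Let $T=k/n$ with $n\ge2k$, and let Alice encode half of a Bell pair. Divide each mode she emits evenly among $n$ ports, and copy her message to all of them. Any set $S$ of $k$ ports can be recombined into what Bob would receive.

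Let $0\le P_S\le1$ be the operator for successful decoding from $S$. Let $|\Psi\rangle$ purify the whole state, and put $|\Delta_S\rangle=(P_S-p)|\Psi\rangle$. Then $\langle\Delta_S|\Delta_S\rangle\le p-p^2$. Disjoint sets cannot both succeed, because Alice's remaining qubit cannot be maximally entangled with two others. For disjoint $S$ and $S'$, therefore, $\langle\Delta_S|\Delta_{S'}\rangle=-p^2$.

The graph joining disjoint $k$-sets is regular, and its least eigenvalue is $-k/(n-k)$ times its degree [15]. Averaging over its edges gives

$$-p^2\ge-\frac{k}{n-k}\,(p-p^2),$$

that is, $p\le k/n$. Irrational $T$ follows by approximation from above, since Bob can always add loss.

## IV. Discussion and summary

The decoder joins several known ideas. Compensation with a reference of another frequency is standard [10], and using a quantum state as the program of a probabilistic phase gate is treated in Refs. [16,17]. Measurement-induced nonlinearity [18], quantum scissors [12] and adaptive measurement of a single rail [19] are established tools. Weak linear-optical gates are also known to allow a high success probability [20]. The new elements here are the exact cancellation (15), its immunity to loss of the signal, and the minimal photon number. The generic route to near-deterministic linear-optical gates [18] uses entangled ancillas whose size grows without bound as the failure probability falls.

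Relative to the OC09 protocol, the limiting success probability rises from $T^2/2$ to $T$. This is a factor of 2 without loss and a factor of 200 at $T=0.01$. The OC09 probability is also proportional to the FS efficiency. Here the FS acts only on laser light, and $\eta$ does not appear in Eq. (17).

Relative to the backward-pulse schemes [7–9], the scaling with $T$ is the same, but the trade-off between rate and fidelity disappears. The present scheme also needs no entangled source, no reciprocity and no stability of the channel over a round trip.

The time-bin schemes [1,2] already reach $p=T$ when Alice and Bob share a phase lock. We do not exceed that value, and by Sec. III B no one-way scheme can for $T\le1/2$. The gain over them is that the same value is approached without the lock.

The scheme requires feed-forward, photon-number resolution, stable interferometers in Bob's laboratory and a bright pulse. Two evaluations of Eq. (18), with $R^2=10$ and any $\eta\ge0.01$, indicate the scale.

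| $\mu T$ | $x$ | $L$ | $\nu$ | Lower bound on $p$ |
|---|---|---|---|---|
| $10^6$ | 0.1 | 1 | 1 | $0.089\,T$ |
| $10^9$ | 0.04 | 200 | 4 | $0.55\,T$ |

The first setting exceeds $T^2/2$ more than seventeen times at $T=0.01$. The second exceeds it for every $T$. Convergence to $T$ is slow, and we do not claim that the exponent $1/6$ is optimal. With real devices, local imperfections would probably outweigh the shot-noise error that the decoder removes, so the result concerns what is possible in principle.

In summary, an unknown qubit can be sent through lossy collective-noise channels with unit fidelity, no shared phase reference, and a success probability arbitrarily close to $T$. One laser pulse, linear optics and three unentangled local photons suffice. With this transmitter two such photons do not, and for $T\le1/2$ no one-way protocol does better.
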